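\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_2}

\title{The Hamilton cycle space of highly connected\\ Chv\'atal--Erd\H{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C(G)$ be the cycle space over $\F$ of an $n$-vertex graph $G$, and let $\C_n(G)$ be the subspace spanned by its Hamilton cycles. Hefetz and Krivelevich conjectured that $\C_n(G)=\C(G)$ whenever $n$ is odd and $\kappa(G)\geq c\alpha(G)$, for some absolute constant $c$. We prove that $\kappa(G)>\alpha(G)$ suffices once $\kappa(G)$ exceeds an absolute constant. This confirms the conjecture and gives the exact connectivity threshold for all but finitely many values of $\alpha(G)$. For odd order and large connectivity, we also determine precisely which graphs with $\kappa(G)=\alpha(G)$ satisfy $\C_n(G)=\C(G)$.
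\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices, and identify sets of edges with their incidence vectors over $\F$. The cycles of $G$ span its \emph{cycle space} $\C(G)$, and the Hamilton cycles span a subspace $\C_n(G)$. When $n$ is even, all members of $\C_n(G)$ have even size, so the two spaces can coincide only if $n$ is odd or $G$ is bipartite.

For odd $n$, several conditions that force a Hamilton cycle are known to force $\C_n(G)=\C(G)$ as well. Alspach, Locke, and Witte~\cite{ALW} treated Cayley graphs of abelian groups. Conditions on the minimum degree were studied by Heinig~\cite{Heinig}, by Christoph, Nenadov, and Petrova~\cite{CNP}, and by Hou and Yin~\cite{HY}. The paper~\cite{CNP} also covers random and pseudorandom graphs. Our subject is the following condition on the connectivity $\kappa(G)$ and the independence number $\alpha(G)$, due to Chv\'atal and Erd\H{o}s.

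\begin{theorem}[\cite{CE}]\label{th:CE}
A graph $G$ on at least three vertices is Hamiltonian if $\kappa(G)\geq\alpha(G)$, and Hamilton-connected if $\kappa(G)>\alpha(G)$.
\end{theorem}

Hefetz and Krivelevich obtained a counterpart for the cycle space.

\begin{theorem}[\cite{HK}]\label{th:HK}
For some constant $c$, every graph $G$ of sufficiently large odd order $n$ with $\kappa(G)\geq c\max\{\alpha(G),\log n\}$ or $\kappa(G)\geq c\alpha(G)^2$ satisfies $\C_n(G)=\C(G)$.
\end{theorem}

They conjectured that $\kappa(G)\geq c\alpha(G)$ is enough. They also showed that $\kappa(G)=\alpha(G)$ is not enough for any value $\alpha(G)\geq2$, and left open whether $\kappa(G)>\alpha(G)$ is.

The parallel question for pancyclicity is well understood. Keevash and Sudakov~\cite{KS} proved a linear bound, and Dragani\'c, Munh\'a Correia, and Sudakov~\cite{DMS} an asymptotically sharp one. Letzter~\cite{Letzter} showed that $\kappa(G)>\alpha(G)$ suffices for large graphs, and Liu, Yang, and Zeng~\cite{LYZ} recently treated the case of equality.

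\subsection{Our results}

Our first result gives the exact threshold for graphs of large connectivity.

\begin{theorem}\label{th:sharp}
There is an absolute constant $k_0$ with the following property. Let $G$ be an $n$-vertex graph with $\kappa(G)\geq\max\{\alpha(G)+1,k_0\}$. If $n$ is odd, then $\C_n(G)=\C(G)$. If $n$ is even, then $\C_n(G)$ consists of all members of $\C(G)$ of even size.
\end{theorem}

This implies the conjecture of Hefetz and Krivelevich, with $c=k_0$, and hence also Theorem~\ref{th:HK}. By their examples, the term $\alpha(G)+1$ cannot be lowered. We can nevertheless describe exactly what happens when $\kappa(G)=\alpha(G)$.

\begin{definition}
A \emph{barrier} of $G$ is a set $X$ of at least two vertices such that $G-X$ has exactly $|X|$ components.
\end{definition}

If $\kappa(G)\geq\alpha(G)$ and $X$ is a barrier, then $|X|=\kappa(G)=\alpha(G)$ and all components of $G-X$ are cliques.

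\begin{theorem}\label{th:char}
There is an absolute constant $k_0$ with the following property. Let $G$ be a graph of odd order $n$ with $\kappa(G)\geq\max\{\alpha(G),k_0\}$. Then $\C_n(G)\neq\C(G)$ if and only if $G$ has a barrier $X$ such that $X$ spans an edge or at least two components of $G-X$ contain an edge.
\end{theorem}

Some lower bound on the connectivity is needed in both theorems. This is shown by an elementary example, for which we claim no novelty.

\begin{proposition}\label{prop:small}
For every odd $n\geq7$ there is an $n$-vertex graph $G$ with $\kappa(G)=3$, $\alpha(G)=2$, and $\C_n(G)\neq\C(G)$.
\end{proposition}

We do not compute $k_0$, and our proof leaves open the finitely many pairs $(\kappa,\alpha)$ with $\alpha<\kappa$ and $4\leq\kappa<k_0$. We do not know whether Theorem~\ref{th:sharp} holds with $k_0=4$.

Section~\ref{sec:prelim} collects our tools and reduces the problem to a statement about edge weights. Section~\ref{sec:diam} treats graphs whose diameter becomes large when a few vertices are deleted. The remaining graphs are treated in Sections~\ref{sec:far} and~\ref{sec:close}, according to whether they are far from or close to having a barrier. The negative results are proved at the end of Section~\ref{sec:close}.

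\section{Preliminaries and tools}\label{sec:prelim}

We often identify a vertex set with the subgraph it induces, and write $N(D)$ for the external neighbourhood of a set $D$. Two disjoint sets are \emph{adjacent} if some edge joins them. Disjoint paths are vertex-disjoint, a path may be a single vertex, and a \emph{linear forest} is a union of disjoint paths. Besides the theorems of Menger and K\H{o}nig, we use three known results.

\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{th:TW}
In a $10r$-connected graph, any $r$ disjoint pairs of vertices can be joined by disjoint paths.
\end{theorem}

It follows that a graph of connectivity at least $|V(\Gamma)|+10|E(\Gamma)|$ contains a subdivision of $\Gamma$ with prescribed branch vertices, in which every edge is subdivided. To see this, delete the branch vertices and link distinct neighbours of them.

\begin{theorem}[Penev, Thomass\'e, and Trotignon~\cite{PTT}]\label{th:PTT}
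Let $r\geq1$. A graph $R$ of minimum degree greater than $2r^2-1$ has an $(r+1)$-connected induced subgraph $H$ with $\partial H\neq V(H)$ and $|\partial H|\leq2r^2-1$. Here $\partial H$ is the set of vertices of $H$ with a neighbour in $R-H$.
\end{theorem}

\begin{theorem}[Kouider~\cite{Kouider}; see the Path Lemma in~\cite{OWW}]\label{th:K}
Any two vertices of an $r$-connected graph $G$ are joined by a path $P$ which is spanning or satisfies $\alpha(G-P)\leq\alpha(G)-r+1$.
\end{theorem}

Let $C$ be an oriented path or cycle. The successor and predecessor of $x$ on $C$ are $x^+$ and $x^-$, and we use the same notation for sets. An \emph{ear} is a path between two vertices of $C$ whose interior is non-empty and disjoint from $C$. It is an ear \emph{through $D$} if its interior lies in $D$.

A pair $\{x,y\}\subseteq V(C)$ is a \emph{link} if $x^+y^+\in E(G)$. In particular, two consecutive vertices that have successors form a link. To \emph{insert} an $x$--$y$ ear at this link, delete $xx^+$ and $yy^+$, and then add $x^+y^+$ and the ear. This is the extension step of~\cite{CE}. The effect of using two links at once is seen by following the four resulting arcs.

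\begin{observation}\label{obs:two}
Let $\{x_1,x_2\}$ and $\{x_3,x_4\}$ be disjoint links of a cycle $C$. Deleting the four edges $x_ix_i^+$ and adding $x_1^+x_2^+$ and $x_3^+x_4^+$ yields two disjoint paths covering $V(C)$. If the links cross, these paths join $x_1$ to $x_2$ and $x_3$ to $x_4$. If the cyclic order is $x_1,x_2,x_3,x_4$, they join $x_2$ to $x_3$ and $x_4$ to $x_1$.
\end{observation}

The next lemma provides ears that cover a whole clique.

\begin{lemma}\label{lem:ear}
Let $G$ be $k$-connected, let $D$ be a connected set with $|N(D)|\leq k+c$, where $c\geq0$, and let $Q\subseteq D$ be a non-empty clique. Among any $2c+1$ disjoint pairs in $N(D)$, some pair is joined by a path whose interior lies in $D$ and contains $Q$.
\end{lemma}

\begin{proof}
Suppose not. For each pair, Menger's theorem gives a vertex $u\in D$ meeting all paths from the pair to $Q$ through $D$, where $u\notin Q$ if $|Q|=1$. Some $q\in Q$ differs from $u$ for $c+1$ of the pairs. In $N(D)$, replace each of these pairs by its vertex $u$. The resulting set has fewer than $k$ vertices and separates $q$ from these pairs, a contradiction.
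\end{proof}

\subsection{Weightings and the plan of the proof}

As in~\cite{CNP,HK}, we pass to the orthogonal complement of $\C_n(G)$. A \emph{weighting} is a function $f:E(G)\to\F$, and the weight of a subgraph is the sum of the weights of its edges. We call $f$ \emph{trivial} if $f(uv)=\varphi(u)+\varphi(v)+\gamma$ for some $\varphi:V(G)\to\F$ and $\gamma\in\F$. Equivalently, $f(C)=\gamma|C|$ for every cycle $C$.

\begin{theorem}\label{th:weights}
Let $\kappa(G)\geq\alpha(G)$, with $\kappa(G)$ sufficiently large. Suppose that either $G$ has no barrier, or it has an independent barrier $X$ for which exactly one component of $G-X$ contains an edge. Then every weighting under which all Hamilton cycles have the same weight is trivial.
\end{theorem}

For such a graph, a weighting that vanishes on $\C_n(G)$ equals $\gamma|F|$ on each $F\in\C(G)$, and $\gamma=0$ if $n$ is odd. By duality this gives Theorem~\ref{th:sharp}. It also gives the ``only if'' part of Theorem~\ref{th:char}, because deleting a barrier from a graph of odd order leaves at least one edge.

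Suppose that Theorem~\ref{th:weights} is false. Then there is a sequence of counterexamples $(G,f)$ with
\[
k:=\kappa(G)\to\infty,\qquad \alpha(G)\leq k,
\]
in which $f$ is non-trivial but constant on Hamilton cycles. We fix this sequence, suppress its index, and assume throughout that $k$ is large. The terms \emph{bounded}, $O(1)$, and $\omega(1)$ refer to the sequence, and a path or cycle is \emph{short} if its length is bounded. A bound may depend on bounds fixed earlier, but not on $G$ or on the particular vertices, sets, and cycles under consideration. We call the sequence
\begin{itemize}
\item \emph{compact} if, for every constant $z$, the diameters of the graphs $G-Z$ with $|Z|\leq z$ are bounded;
\item \emph{split} if $G$ has a set of at most $k+O(1)$ vertices whose deletion leaves at least $k-O(1)$ components.
\end{itemize}
We show in Section~\ref{sec:diam} that the sequence is compact, and in Section~\ref{sec:far} that it has a split subsequence. In Section~\ref{sec:close} we reach a contradiction.

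\section{Graphs with a large diameter}\label{sec:diam}

This section is devoted to the following statement.

\begin{proposition}\label{prop:compact}
The sequence of counterexamples is compact.
\end{proposition}

Suppose not. Passing to a subsequence, we have a bounded set $Z$ for which $G-Z$ has diameter $\omega(1)$. Put $s=2\cdot10^5$. By enlarging $Z$ we may assume that $|Z|\geq2s+4$. Every vertex of the connected graph $G-Z$ is an end of a shortest path of length $\omega(1)$, and alternate vertices of this path are independent. Hence
\begin{equation}\label{eq:slack}
\text{every ball of bounded radius in $G-Z$ has independence number at most $k-\omega(1)$.}
\end{equation}

We use Theorem~\ref{th:PTT} with $r=199$. It shows that a graph of minimum degree greater than $10^5$ has a $200$-connected induced subgraph $H$ with $|\partial H|<8\cdot10^4$ and $|V(H)|>10^5$. We call $H$ a \emph{hub}.

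\begin{lemma}\label{lem:link}
Let $C$ be an oriented path or cycle on at least $2s+2$ vertices, and let $D$ be a connected set disjoint from $V(C)\cup Z$. Let $Y\subseteq N(D)\cap V(C)$ consist of vertices that have successors, with $|N(D)\setminus Y|\leq s$. Then $Y$ contains a link.
\end{lemma}

\begin{proof}
Otherwise $Y^+$ is independent and disjoint from $Y$. Thus more than $s$ vertices of $C$ lie outside $Y$, so $N(D)$ is a vertex cut and $|Y|\geq k-s$. At most $s$ vertices of $Y^+$ are adjacent to $D$. Therefore $\alpha(D)\leq2s$, and $D$ has bounded diameter. All but $2|Z|$ vertices of $Y^+$ now lie in a ball of bounded radius in $G-Z$, contrary to~\eqref{eq:slack}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $v\notin Z$, and let $xx',yy',ab$ be disjoint edges of $G-v$. Then $G-v$ has an oriented Hamilton cycle through $ab$ on which $x^+=x'$ and $y^+=y'$.
\end{lemma}

\begin{proof}
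Consider $x'$--$y$ paths $P$ in $G-v$ that contain the edge $ab$ and the set $Z\setminus\{x,y'\}$, and for which $R:=G-v-P$ contains an $x$--$y'$ path. They exist by Theorem~\ref{th:TW}. Take a longest one. Let $S$ consist of $x$, $y'$, and the vertices separating $x$ from $y'$ in $R$. It suffices to show that $V(R)=S$, since then an $x$--$y'$ path in $R$ is spanning.

Suppose that $R'$ is a component of $R-S$. It avoids $Z$. It has at most two neighbours in $S$, as the middle one of three could be bypassed. If $u$ has degree at most $10^5$ in $R'$, then Lemma~\ref{lem:link} gives a link of $P$ in $N(u)\setminus\{a,b,y\}$. Inserting $u$ contradicts the choice of $P$.

So $R'$ has a hub $H$. Fix an $x$--$y'$ path in $R$, and let $h,h'$ be its first and last vertices in $H$, if it meets $H$. Apply Lemma~\ref{lem:link} to a component $D$ of $H-\partial H-\{h,h'\}$. We get a link of $P$ avoiding $a,b,y$, whose vertices have neighbours $d,d'\in D$. There are disjoint $d$--$d'$ and $h$--$h'$ paths in $H$. The first extends $P$ and the second keeps $x$ and $y'$ connected, again a contradiction.
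\end{proof}

\begin{lemma}\label{lem:tame}
For each $v\notin Z$, all triangles and $5$-cycles through $v$ have the same weight $t(v)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slack}, $N(v)$ spans an edge avoiding any given bounded set. It therefore suffices to compare a cycle $vxx'y'yv$ or $vxx'v$ with a triangle $vabv$ that meets it only in $v$. In the second case let $yy'$ be any further disjoint edge. Take the cycle given by Lemma~\ref{lem:three}. Adding to it either of the two cycles being compared gives a Hamilton cycle of $G$, so their weights agree.
\end{proof}

Put $t(v)=0$ for $v\in Z$, and for a cycle $C$ define $g(C)=f(C)+\sum_{v\in V(C)}t(v)$. All Hamilton cycles have the same value $\varepsilon$ of $g$.

\begin{lemma}\label{lem:g}
Every cycle $C$ containing $Z$ satisfies $g(C)=\varepsilon$.
\end{lemma}

\begin{proof}
Let $C$ be a longest counterexample and let $R=G-C$, which is non-empty. Inserting any ear at any link changes $g$. By Lemma~\ref{lem:tame}, inserting an ear with one interior vertex does not change $g$. Hence the vertices of a link have no common neighbour in $R$. By Lemma~\ref{lem:link}, $R$ has minimum degree greater than $10^5$, so it has a hub $H$.

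Applying Lemma~\ref{lem:link} to a component of $H-\partial H$, we obtain a link $\{x_1,x_2\}$ whose vertices have neighbours $h_1,h_2$ in $H$. Applying it to a component of $H-\partial H-\{h_1,h_2\}$, we obtain a disjoint link $\{x_3,x_4\}$ with neighbours $h_3,h_4$ in that component. The four vertices $h_i$ are distinct.

Take a subdivision of $K_{4,3}$ in $H$, with paths $P_{ij}$ from $h_i$ to branch vertices $z_1,z_2,z_3$. Let $w_{ij}$ be $f(P_{ij})$ plus the sum of $t$ over the interior of $P_{ij}$. By the pigeonhole principle we may assume that
\begin{equation}\label{eq:pigeon}
w_{21}+w_{31}=w_{22}+w_{32}.
\end{equation}
Consider the $x_1$--$x_2$ ear via $z_1$ and the $x_3$--$x_4$ ear via $z_2$. Each changes $g$ when inserted alone. If the links do not cross, then by Observation~\ref{obs:two} both can be inserted together, and $g$ does not change. If they cross, use instead the $x_1$--$x_3$ ear via $z_1$ and the $x_2$--$x_4$ ear via $z_2$. This gives a cycle by Observation~\ref{obs:two}, and by~\eqref{eq:pigeon} the total change in $g$ is again zero. In both cases we have a longer counterexample.
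\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Let $u,w\notin Z$ be distinct. Take a subdivision of $K_4$ with branch vertices $u,w,p,q$ whose $p$--$q$ path contains $Z$. Four of its cycles contain this path. They cover $u$ and $w$ three times each, and all other vertices and all edges an even number of times. Lemma~\ref{lem:g} thus gives $t(u)=t(w)$. After adding this common value to the weight of every edge, we may assume that all cycles containing $Z$ have the same weight $\eta$.

We now remove the vertices of $Z$ one at a time. Suppose that $Z'\subseteq Z$, that $z\in Z\setminus Z'$, and that all cycles containing $Z'\cup\{z\}$ have weight $\eta$. Let $C$ be a cycle containing $Z'$ but not $z$.

Assume first that $V(C)\neq Z'$, and take a fan of $\min\{k,|C|\}$ paths from $z$ to $C$. Three of them end on an arc of $C$ with no interior vertex in $Z'$. This is clear if $|C|\leq k$, and follows from the pigeonhole principle otherwise. Each two of the three paths can replace the part of this arc between their ends. The three resulting cycles sum to $C$, so $f(C)=3\eta=\eta$. If $V(C)=Z'$, choose ears with disjoint interiors parallel to two edges of $C$. Using one, the other, or both gives three cycles that sum to $C$ and are already known to have weight $\eta$.

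Thus all cycles have weight $\eta$. The three cycles of a theta subgraph sum to zero, so $\eta=0$ and $f$ is trivial, a contradiction.
\end{proof}

\section{Graphs which are far from having a barrier}\label{sec:far}

Our next goal is the following.

\begin{proposition}\label{prop:split}
The sequence of counterexamples has a split subsequence.
\end{proposition}

Throughout this section we assume that it has none. We will show that $G$ stays Hamilton-connected when boundedly many vertices are deleted. This is a stability statement for Theorem~\ref{th:CE}, in the spirit of the work of Bigalke and Jung~\cite{BJ} on graphs with $\alpha=\kappa+1$.

By compactness, any two vertices are joined by a short path whose interior avoids a given bounded set. We combine this with the construction behind the parity switchers of~\cite{CNP}. Given an even cycle $v_1\ldots v_{2r}v_1$, add disjoint paths outside it from $v_i$ to $v_{2r+2-i}$, for $2\leq i\leq r$. Together with either perfect matching of the cycle, these paths form a $v_1$--$v_{r+1}$ path. We call the two paths so obtained the \emph{traversals}.

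\begin{lemma}\label{lem:switcher}
In any compact sequence of graphs with connectivity $\omega(1)$ and non-trivial weightings, there are two short paths with the same ends, the same vertex set, and different weights.
\end{lemma}

\begin{proof}
The fundamental cycles of a breadth-first search tree are short. One of them has $f(C)\neq0$, and one has $f(C)\neq|C|$ in $\F$. Adding short paths, we obtain a bounded $2$-connected subgraph $W$ on which $f$ is non-trivial. If $W$ is not bipartite, take an ear decomposition starting with an odd cycle. The ends of each later ear are already joined by paths of both parities. So in all cases $\C(W)$ is spanned by even cycles and at most one odd cycle, and hence some even cycle of $W$ has weight $1$. Its traversals, built with short paths, are as required.
\end{proof}

An \emph{absorber} for a path $\Pi$ is a path $A$, disjoint from $\Pi$, such that some path with the same ends as $A$ has vertex set $V(A)\cup V(\Pi)$. The following construction is standard in the absorption method; see, e.g.,~\cite{Mont}.

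\begin{lemma}\label{lem:absorber}
Every short path $\Pi$ has a short absorber avoiding any given bounded set.
\end{lemma}

\begin{proof}
If $G-Z$ were bipartite for a bounded set $Z$, both its sides would have $k-O(1)$ vertices. Deleting $Z$ and one side would then exhibit a split subsequence. So there is a short odd cycle avoiding any bounded set. Choose distinct new neighbours $u,u'$ of the two ends of $\Pi$. Using such a cycle, join $u$ to $u'$ by a short path of odd length at least three, disjoint from $\Pi$. Close this path with an auxiliary edge $uu'$ and build the two traversals. The one avoiding $uu'$ is an absorber, since in the other we can replace $uu'$ by $u\Pi u'$.
\end{proof}

The main step is to cover all but a few cliques.

\begin{lemma}\label{lem:eight}
For every bounded set $Z$ and distinct $p,q\notin Z$, there is a $p$--$q$ path $P$ in $G-Z$ such that the vertices of $G-Z-P$ can be covered by eight cliques.
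\end{lemma}

\begin{proof}
Suppose that this fails along a subsequence. We show that this subsequence is split. We work in $G-Z$ with the edge $pq$ added, a graph with connectivity at least $k-O(1)$ and independence number at most $k$. Within this proof all cycles are required to contain $pq$. A cycle is \emph{maximal} if its vertex set is inclusion-maximal.

Let $C$ be a maximal cycle and $D$ a component outside it, and put $X_D=N(D)\setminus\{p,q\}$. This set contains no link in either orientation, so $X_D^+$ and $X_D^-$ are independent and disjoint from $X_D$. Maximality also shows that $N(D)\neq V(C)$, so $N(D)$ is a vertex cut. Hence $k-O(1)\leq|X_D|\leq k$.

\begin{claim}\label{cl:twins}
If $D,D'$ are components outside a maximal cycle $C$, then $|X_D\triangle X_{D'}|=O(1)$.
\end{claim}

\begin{proof}
Assume that $D\neq D'$, and write $X=X_D$ and $X'=X_{D'}$. The set $X^+\cup X'^+$ induces a bipartite graph in which the vertices of $(X\cap X')^+$ are isolated. By K\H{o}nig's theorem it has a matching of size at least $|X\cup X'|-k$. So there are disjoint links $\{x_i,y_i\}$, $1\leq i\leq m$, with $x_i\in X\setminus X'$ and $y_i\in X'\setminus X$, which cover all but $O(1)$ vertices of $X\triangle X'$. Suppose that $m$ is larger than a suitable constant.

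Combine the $i$th and $j$th links with an $x_i$--$x_j$ ear through $D$ and a $y_i$--$y_j$ ear through $D'$. By Observation~\ref{obs:two}, this extends $C$ unless the arcs from $x_i$ to $y_i$ and from $x_j$ to $y_j$ are nested. So we may assume that the cyclic order is $x_1,\ldots,x_m,y_m,\ldots,y_1$.

For all but $O(1)$ indices $1<i<m$, the arc from $x_{i-1}$ to $x_{i+1}$ contains neither $pq$ nor a vertex of $X'\setminus X$. For such $i$, let $T_i$ be the component of $C-X$ following $x_i$, and let $b_i$ be its last vertex. Then $T_i\cup\{x_i\}$ avoids $X'$, so $b_i\notin X'^+$. The vertices $b_i$ lie in the independent set $X^-$, and $|X'^+|\geq k-O(1)$. Hence some $b_i$ is adjacent to $y^+$ for some $y\in X'$.

Put $j=i$ if $y\neq y_i$, and $j=i-1$ otherwise. Let $M$ be the arc from $x_j^+$ to $b_i$. The vertices $y$ and $y_j$ are distinct and lie outside $M\cup\{x_j\}$. Replace $M$ by an ear through $D$. Then insert a $y_j$--$y$ ear through $D'$, using the path $y_j^+My^+$ in place of an edge $y_j^+y^+$. This extends $C$, a contradiction.
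\end{proof}

By Theorem~\ref{th:K}, we can fix a maximal cycle $C$ whose set $L$ of uncovered vertices has $\alpha(L)=O(1)$. By assumption $L\neq\emptyset$. Fix a component $D$ of $L$ and put $X=X_D$. Claim~\ref{cl:twins} gives $|N(L)\setminus X|=O(1)$.

The $|X|$ components of $C-X$ are called \emph{segments}. A segment is \emph{clean} if it avoids $N(L)\cup\{p,q\}$, and all but $O(1)$ segments are clean. A non-empty subset of a clean segment is not adjacent to $L$, so it has at least $k-O(1)$ neighbours.

\begin{claim}\label{cl:drop}
There is a constant $c_1$ with the following property. Let $C'$ be a cycle meeting $L$ such that $M:=V(C)\setminus V(C')$ lies in clean segments and can be covered by eight cliques. Then $M$ contains a non-empty connected set $K$ with $|N(K)\setminus X|\leq c_1$.
\end{claim}

\begin{proof}
Take a maximal cycle containing $V(C')$. It misses a vertex of $M$, as $C$ is maximal. It also misses a vertex of $L$, as the lemma is assumed to fail. Since $M$ and $L$ are not adjacent, there are components $K\subseteq M$ and $D'\subseteq L$ outside this cycle. Now $N(K)\cap N(D')\subseteq N(L)$, and Claim~\ref{cl:twins} applies.
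\end{proof}

Call a non-empty connected set $K$ \emph{light} if $|N(K)\setminus X|\leq c_1$. The \emph{head} of a segment is its longest initial subpath that induces a clique. The \emph{tail} is defined symmetrically.

\begin{claim}\label{cl:head}
All but $O(1)$ clean segments have a light set in the head and a light set in the tail.
\end{claim}

\begin{proof}
By symmetry it suffices to bound the family $\mathcal J$ of clean segments with no light set in the head. No $T\in\mathcal J$ is a clique, since otherwise replacing $T$ by an ear through $D$ would contradict Claim~\ref{cl:drop}. For $T\in\mathcal J$, select the first vertex after the head and a non-neighbour of it in the head. In every other clean segment select the first vertex.

Suppose that selected vertices $u\in T$ and $u'\in T'$ of different segments are adjacent. Consider the edges between the initial parts of $T$ and $T'$ that end at $u$ and $u'$. Choose such an edge $ww'$ with the fewest vertices preceding $w$ and $w'$ in their segments. Delete these preceding vertices, and use $ww'$ and an ear through $D$ as at a link. The two deleted sets are non-adjacent, and each is empty or lies in the head of a member of $\mathcal J$. This contradicts Claim~\ref{cl:drop}. So the $k-O(1)+|\mathcal J|$ selected vertices are independent, whence $|\mathcal J|=O(1)$.
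\end{proof}

Call the segments described in Claim~\ref{cl:head} \emph{good}. A vertex is \emph{heavy} if it has more than $9c_1+32$ neighbours outside $X$. A \emph{scrap} is a possibly empty clique of at most $c_1+4$ heavy vertices in a clean segment. A union of eight scraps contains no light set, so by Claim~\ref{cl:drop},
\begin{equation}\label{eq:scraps}
\text{no cycle meets $L$ and covers all of $V(C)$ except for eight scraps.}
\end{equation}
For a vertex $u$ of a good segment $T$, say that $x\in X$ \emph{reaches} $u$ if some $x$--$u$ path in $T\cup\{x\}$ covers $T$ except for two scraps. Call $u$ \emph{exposed} if all but $c_2$ vertices of $X$ reach it, where $c_2$ is a constant large enough for the next claim.

\begin{claim}\label{cl:exposed}
Both ends of a good segment $T$ are exposed. If its exposed vertices form a clique, then all its vertices are exposed.
\end{claim}

\begin{proof}
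Let $T=v_1\ldots v_m$ have head $Q$ and tail $Q'$, and let $K\subseteq Q$ be light. Then $|Q\setminus K|\leq c_1$. Any non-empty set obtained by deleting at most four vertices from $K$ is adjacent to all but $O(1)$ vertices of $X$. Call a head or tail \emph{large} if it has at least $c_1+5$ vertices.

Suppose that $|Q\cap Q'|\geq3$ and that one of $Q,Q'$, say $Q$, is large. Then $T=Q\cup Q'$ is Hamilton-connected by Theorem~\ref{th:CE}. So each $u\in T$ is reached by all neighbours of $K\setminus\{u\}$ in $X$, and we are done. Assume from now on that this case does not occur.

If $Q$ is large, put $r=|Q|-3$. Otherwise no vertex of $K$ is heavy, and we let $v_r$ be the first non-heavy vertex of $T$. In both cases the following hold.
\begin{enumerate}
\item[(a)] All but $O(1)$ vertices $x\in X$ are joined to $v_r$ by a path whose vertex set is $\{x,v_1,\ldots,v_r\}$ minus a scrap.
\item[(b)] If $j\leq r<m$, then $v_j$ is joined to $v_{r+1}$ by a path whose vertex set is $\{v_1,\ldots,v_{r+1}\}$ minus a scrap.
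\end{enumerate}
Indeed, if $Q$ is large, then $\{v_1,\ldots,v_{r+1}\}$ is a clique, and in (a) we enter it in $K\cap\{v_1,\ldots,v_{r-1}\}$. Otherwise we use the paths $xv_r$ and $v_j\ldots v_{r+1}$.

Define $r'$ symmetrically from the other end of $T$. Then $r\leq r'$, and equality is possible only if neither $Q$ nor $Q'$ is large. If $r=r'$, the subpath from any $v_j$ to $v_r$ shows that $v_j$ is exposed. If $r<r'$, then (b) and the mirror image of (a) show that $v_1,\ldots,v_r$ are exposed. By symmetry so is $v_m$.

Finally, suppose that the exposed vertices form a clique and that $v_j$ is exposed, where $r\leq j\leq m-2$. Then $v_jv_m$ is an edge. The path $v_{j+1}\ldots v_mv_jv_{j-1}\ldots v_r$ and (a) show that $v_{j+1}$ is exposed, and the claim follows by induction.
\end{proof}

By double counting, all but $O(1)$ vertices of $X$ reach both ends of all but $k/10$ good segments. Call a good segment \emph{regular} if both its neighbours along $C$ have this property. All but $O(1)$ segments are regular.

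\begin{claim}\label{cl:reroute}
Let $u,u'$ be exposed vertices of distinct regular segments $T,T'$. Then $uu'$ is not an edge. Moreover, there is no link $\{w,w'\}$ avoiding $p,q$ such that $wu$ and $w'u'$ are edges and $w,w^+,w',w'^+$ all lie in a third segment $T''$.
\end{claim}

\begin{proof}
Delete $T$ and $T'$ from $C$, and join the two vertices preceding them by an ear through $D$. We obtain a path $P$ between the vertices $x,x'$ that follow $T,T'$. List the good segments other than $T,T',T''$ in their order along $P$ from $x$.

In the first half of the list choose $S$ such that $x$ reaches both ends of $S$, and the vertex $y$ preceding $S$ on $P$ reaches $u$ and $u'$. In the second half choose $S'$ such that $x'$ reaches both ends of $S'$, and the vertex $y'$ following $S'$ reaches $u$ and $u'$. Form a new path as follows. Go from $y$ back along $P$ to $x$, pass through $S$ to its far end, continue along $P$ to $S'$, pass through $S'$ to $x'$, and go back along $P$ to $y'$. This $y$--$y'$ path covers $V(P)$ except for four scraps.

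If $uu'$ is an edge, close this path through $T$ and $T'$. Given a link as in the statement, delete $ww^+$ and $w'w'^+$ and add $w^+w'^+$. This leaves two paths from $\{y,y'\}$ to $\{w,w'\}$. As $y$ and $y'$ both reach $u$ and $u'$, they can be joined into one cycle through $T$ and $T'$. Either outcome contradicts~\eqref{eq:scraps}.
\end{proof}

The sets of exposed vertices of the $k-O(1)$ regular segments are non-empty and pairwise non-adjacent, so all but $O(1)$ of them are cliques. By Claim~\ref{cl:exposed}, all but $O(1)$ segments belong to the family $\mathcal T$ of regular segments that are cliques of exposed vertices. The members of $\mathcal T$ are pairwise non-adjacent.

Consider the bipartite graph recording adjacency between the members of $\mathcal T$ and the individual vertices of the other segments. We claim that its matchings have bounded size. It suffices to bound a matching $(w_i,T_i)_{i\leq m}$ for which all the vertices $w_i,w_i^+,w_i^{++}$ lie in one segment and differ from $p,q$. By Claim~\ref{cl:reroute}, the vertices $w_i^+$ are independent. By the same claim for the link $\{w_i,w_i^+\}$, the vertex $w_i^+$ is adjacent to no member of $\mathcal T\setminus\{T_i\}$. It also has a non-neighbour in $T_i$, since otherwise we could move $T_i$ between $w_i$ and $w_i^+$ and put an ear through $D$ in its place. We thus find an independent set of size $|\mathcal T|+m$, so $m=O(1)$.

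By K\H{o}nig's theorem there is a bounded set $Z'$ such that all but $O(1)$ members of $\mathcal T$ are components of $G-(X\cup Z\cup Z')$. Hence the subsequence is split, a contradiction.
\end{proof}

The number of cliques in Lemma~\ref{lem:eight} does not depend on $|Z|$. This is what allows us to absorb them.

\begin{lemma}\label{lem:HC}
For every bounded set $Z$, the graph $G-Z$ is Hamilton-connected.
\end{lemma}

\begin{proof}
The \emph{cost} of a vertex set is the minimum of $\sum\min\{|Q|,2\}$ over its partitions into cliques $Q$. Consider the following statement: for every bounded $Z$ and distinct $p,q\notin Z$, some $p$--$q$ path in $G-Z$ leaves uncovered a set of cost at most $m$. It holds for $m=16$ by Lemma~\ref{lem:eight}. We assume it for some $m\geq1$ and prove it for $m-1$.

Given $Z,p,q$, put $c=|Z|+m+1$ and $r=3c+1$. We may assume that $G-Z-\{p,q\}$ has an independent set $J$ of size $2r$, as otherwise Theorem~\ref{th:CE} applies. Avoiding $Z$ and $q$, we build the following objects greedily, using compactness and Lemma~\ref{lem:absorber}.
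\begin{itemize}
\item Disjoint short paths $\Pi_1,\ldots,\Pi_r$ whose set of ends is $J$.
\item A short path $\Gamma_0$, disjoint from them, that contains disjoint absorbers for $\Pi_1,\ldots,\Pi_r$. Let $\Gamma$ be the path obtained from $\Gamma_0$ by absorbing every $\Pi_i$.
\item A short path starting at $p$ that contains, as disjoint subpaths, $\Gamma$ and an absorber for each vertex of $\Gamma$.
\end{itemize}
Apply the assumed statement after adding to $Z$ all vertices of the last path except its final one. This extends that path to a $p$--$q$ path $P$ whose uncovered set $L$ in $G-Z$ has cost at most $m$. We may assume that $L\neq\emptyset$. Fix an optimal partition of $L$ into cliques.

Suppose that one of these cliques is the interior of an ear with both ends on $\Gamma$. Use this ear in place of the subpath of $\Gamma$ between its ends, and absorb the displaced vertices individually. The cost decreases, as required.

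Otherwise each singleton clique has at most one neighbour on $\Gamma$, and no larger clique sends two disjoint edges to $\Gamma$. Hence some set $Z_1$ of at most $m$ vertices meets all edges between $L$ and $\Gamma$, contains no singleton clique, and contains at most one vertex of each clique. Replace $\Gamma$ by $\Gamma_0$ in $P$. Among the $p$--$q$ paths that contain $\Gamma_0$ as a subpath and consist of the vertices of this path together with some vertices of $L\setminus Z_1$, let $P'$ be a longest one.

Fix a clique $Q$ of the partition and put $Q'=Q\setminus(Z_1\cup V(P'))$. It suffices to cover $Q'$ and all the paths $\Pi_i$ in addition to $V(P')$, since this lowers the cost. If $Q'=\emptyset$, we simply absorb the $\Pi_i$.

Otherwise let $D$ be the component of $L\setminus(Z_1\cup V(P'))$ containing $Q'$, and let $X=N(D)\setminus(Z\cup Z_1\cup\{q\})$. Then $X\subseteq V(P')\setminus V(\Gamma_0)$, so $X$ contains no link. Also $N(D)$ is a vertex cut, as it does not contain all of $\Gamma$. Thus $X^+$ is independent, $k-c\leq|X|\leq k$, and $|N(D)|\leq k+c$.

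By K\H{o}nig's theorem there is a matching of size at least $2r-c$ between $J$ and $X^+$. So at least $r-c=2c+1$ of the paths $\Pi_i$ have both ends matched, say to $x_i^+$ and $y_i^+$. By Lemma~\ref{lem:ear}, one of the pairs $\{x_i,y_i\}$ is joined by an ear through $D$ that covers $Q'$. Insert this ear, using $x_i^+\Pi_iy_i^+$ in place of an edge $x_i^+y_i^+$, and absorb the other paths $\Pi_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Take the two paths given by Lemma~\ref{lem:switcher}, and let $Z$ be their common interior. By Lemma~\ref{lem:HC}, their ends are joined by a Hamilton path of $G-Z$. We obtain two Hamilton cycles of different weights, a contradiction.
\end{proof}

\section{Graphs which are close to having a barrier}\label{sec:close}

By Proposition~\ref{prop:split} we may now assume that the sequence is split. In this setting, the weight of a Hamilton cycle turns out to be governed by its edges within the two sides of a vertex partition. One spare edge will let us compare all such edges.

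If $G$ has a barrier as in Theorem~\ref{th:weights}, let $X$ be this barrier. Otherwise start with a set witnessing that the sequence is split. Each component left by this set is adjacent to all but $O(1)$ of its vertices, so all but $O(1)$ of its vertices are adjacent to at least $k/2$ components. Passing to a subsequence, each of the others is adjacent to either $O(1)$ or $\omega(1)$ components. Remove those of the first kind to obtain $X$.

Put $Y=V(G)\setminus X$ and $d=|Y|-|X|$. From now on, \emph{components} are those of $G[Y]$. There are $k-O(1)$ of them, $k\leq|X|\leq k+O(1)$, and every vertex of $X$ is adjacent to $\omega(1)$ components. Since $\alpha(G)\leq k$, all but $O(1)$ components are cliques, and every component has independence number at most some constant $a$.

\begin{lemma}\label{lem:spare}
Suppose that $G$ has no barrier. If $d=0$, then both $X$ and $Y$ span an edge. If $d\neq0$, then the larger of $X$ and $Y$ contains a linear forest $F^*$ with $|d|+1$ edges.
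\end{lemma}

\begin{proof}
If $d=0$ and one side is independent, then the other side is a barrier.

For the second assertion, we first show that for every vertex cut $S$, the graph $G-S$ can be covered by fewer than $|S|$ disjoint paths. In a minimum cover, ends of different paths are non-adjacent. If it has at least $|S|\geq\alpha(G)$ paths, then it has exactly $|S|=\alpha(G)$ paths, and the two ends of each path are equal or adjacent. Every vertex can then serve as an end, so the paths are pairwise non-adjacent and $S$ is a barrier.

Taking $S=X$ settles the case $d>0$. Let $d<0$, so that $|d|=O(1)$. We may assume that $G[X]$ has no matching of size $|d|+1$, so it has a bounded vertex cover. Passing to a subsequence, we find a bounded set $U\subseteq X$ whose vertices have degree $\omega(1)$ in $G[X]$, such that $X\setminus U$ spans $O(1)$ edges. Then $Y\cup U$ is a vertex cut, so $X\setminus U$ contains a linear forest with at least $|d|+1-2|U|$ edges. Join each vertex of $U$ to two new isolated vertices of this forest.
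\end{proof}

A \emph{frame} is a spanning linear forest of $G[X]\cup G[Y]$ with equally many paths in $X$ and in $Y$. Equivalently, it has $d$ more edges in $Y$ than in $X$. An isolated vertex counts as both ends of its path.

Fix a frame $F_0$ as follows. If $X$ is a barrier, take a Hamilton path of the component that contains an edge. Otherwise take no edges if $d=0$, and take $F^*$ minus an edge if $d\neq0$. We only consider frames that have $O(1)$ edges in $X$ and agree with $F_0$ on all but $O(1)$ components.

\begin{lemma}\label{lem:clusters}
Along a subsequence, there are disjoint, pairwise non-adjacent subsets of $Y$, called \emph{clusters}, which cover all but $O(1)$ vertices of each component. Each cluster is a clique or is $\omega(1)$-connected, and $f$ is trivial on it.
\end{lemma}

\begin{proof}
We first ignore $f$. Take each clique component as a cluster. From the other components repeatedly delete vertex cuts of bounded size, passing to subsequences. This ends after boundedly many steps, because each step increases the number of pieces. Discard the pieces of bounded size and take the others as clusters.

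Let $F$ be a frame or a Hamilton cycle. Call a vertex of $Y$ a \emph{port} of $F$ unless it lies in a cluster together with two of its $F$-neighbours. As $F$ covers $Y$ by at most $|X|$ paths, it covers each component by $O(1)$ paths. So each component contains $O(1)$ ports. The following rerouting property holds.
\begin{enumerate}
\item[(R)] If $O(1)$ non-ports are deleted from a cluster, the rest of the cluster can be covered by disjoint paths with the same pairs of ends as the paths of $F$ in it. Any short path on the remaining non-ports can be prescribed as a subpath.
\end{enumerate}
This is clear for a clique. In any other cluster, choose all but one of the non-trivial paths to be short. Lead the last one through the prescribed path, and finish it using Theorem~\ref{th:CE}.

Now fix a Hamilton cycle of $G$ and remove its ports from the clusters. Suppose that $f$ is non-trivial on a resulting cluster. Then this cluster contains two short paths with the same ends and vertices and different weights. If the cluster is $\omega(1)$-connected, this follows from Lemma~\ref{lem:switcher}, since bounded independence number implies compactness. In a clique, two triangles with a common edge have different weights, and their union contains such paths. By (R) we obtain Hamilton cycles of different weights, a contradiction.
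\end{proof}

From now on ports refer to these final clusters. The bound on their number and property (R) remain valid. By adding a trivial weighting, we may assume that $f$ has a constant value $\gamma_B$ on the edges of each cluster $B$.

Call a component \emph{plain} if it is a clique covered by a single path of $F_0$. Its \emph{ends} are the ends of this path. All but $O(1)$ components are plain, and they have the following property.
\begin{enumerate}
\item[(T1)] For each plain component $K$ there is a set $X_K\subseteq X$, with $|X\setminus X_K|=O(1)$, such that the two ends of $K$ can be joined to any ordered pair of distinct vertices of $X_K$ by paths of length at most two. The interiors of these paths are disjoint and contain no ports of $F_0$.
\end{enumerate}
Indeed, if $K$ has at least two non-ports, apply Lemma~\ref{lem:ear} to the clique they form, and discard a maximal family of disjoint pairs that fail its conclusion. Otherwise $|K|=O(1)$, and we take the common neighbourhood of $K$ in $X$.

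Call $x\in X$ \emph{typical} if $x\in X_K$ for at least $0.9k$ plain components $K$. All but $O(1)$ vertices of $X$ are typical. To each other vertex $x$ assign $\omega(1)$ plain components adjacent to it, using $o(k)$ distinct components in total. In each of them choose the path of $F_0$ (and of $F^*$) anew, so that one of its ends is adjacent to $x$, and choose $X_K$ anew. We keep the same set of typical vertices. Each of them still lies in at least $0.8k$ of the sets $X_K$.

For each $u\in Y$ fix a frame $F_u$ in which $u$ is an end. Take $F_0$ if possible. Otherwise take $F^*$ minus an edge at $u$ or, if $X$ is a barrier, a Hamilton path of the component of $u$ starting at $u$. A \emph{tentacle} from $u$ to $x\in X$ is a $u$--$x$ path of length at most $2a$ whose interior lies in $Y$ and contains no port of $F_u$. We have two further properties.
\begin{enumerate}
\item[(T2)] Each $x\in X$ receives tentacles from ends of $\omega(1)$ plain components.
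\item[(T3)] For each $u\in Y$ and each bounded set $Z$, all but $O(1)$ vertices of $X$ receive a tentacle from $u$ whose interior avoids $Z$.
\end{enumerate}
The first holds by construction. For the second, delete from $Y$ all ports of $F_u$ and all vertices of $Z$, other than $u$. The connected piece containing $u$ has at least $k-O(1)$ neighbours in $X$, and shortest paths to them through this piece are tentacles.

A \emph{completion} of a frame $F$ is a set of tentacles with two properties. Their interiors are disjoint and contain no ports of $F$. Moreover, adding to $F$ an auxiliary edge between the ends of each tentacle yields a spanning cycle.

Let $w(\tau)$ be the weight of a tentacle $\tau$ plus the sum of $\gamma_B$ over its interior vertices, where $B$ is the cluster containing the vertex. Given a completion, use (R) to free the interior vertices of its tentacles, and then add the tentacles. This gives a Hamilton cycle of $G$. Each freed vertex reduces by one the number of forest edges in its cluster. Therefore
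\begin{equation}\label{eq:completion}
f(F)+\sum_\tau w(\tau)\quad\text{is the same for all frames $F$ and all their completions.}
\end{equation}

\begin{lemma}\label{lem:complete}
Let $F$ be a frame. Suppose that $O(1)$ tentacles have disjoint interiors containing no ports of $F$, and that their auxiliary edges form a linear forest with $F$. Then they extend to a completion in which the interiors of the new tentacles avoid any given bounded set $Z$.
\end{lemma}

\begin{proof}
Call a plain component \emph{fresh} if $F$ agrees with $F_0$ on it and it meets neither $Z$ nor a tentacle chosen so far. Using (T2), join each end in $X$ that is not typical to a fresh component. Then, using (T3), join each end in a component that is not fresh to a new typical isolated vertex of $X$. This takes $O(1)$ steps and creates no cycle. The numbers of ends in $X$ and in $Y$ remain equal. So we are left with $m=k-O(1)$ fresh components and $m$ paths whose ends are typical vertices.

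Arrange these $2m$ objects alternately around an oriented circle, choosing a direction for each of the $m$ paths. A junction between an end $x\in X$ and a component $K$ is \emph{bad} if $x\notin X_K$. Choose an arrangement with the fewest bad junctions, and suppose that it has one, say from $x$ to $K$. Of the $m$ junctions from a component $K'$ to an end $x'$, at least $0.8k-O(1)$ have $x\in X_{K'}$, and all but $O(1)$ have $x'\in X_K$. Choose one with both properties and reverse the arc from $K$ to $K'$. This reduces the number of bad junctions. Hence there are none, and (T1) supplies the remaining tentacles.
\end{proof}

\begin{lemma}\label{lem:potential}
There is a function $\varphi:V(G)\to\F$ such that $w(\tau)=\varphi(u)+\varphi(x)$ for every tentacle $\tau$ from $u$ to $x$.
\end{lemma}

\begin{proof}
Say that $v$ is \emph{far} from $u\in Y$ if $v$ is an end of a plain component that avoids $u$ and on which $F_u$ agrees with $F_0$. For a given $u$ this excludes $O(1)$ components. Let $v$ be far from $u$, and let $\tau,\sigma$ be tentacles from $u,v$ to the same vertex $x$. We claim that for all but $O(1)$ vertices $x'\in X$, any tentacles $\tau',\sigma'$ from $u,v$ to $x'$ satisfy
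\begin{equation}\label{eq:four}
w(\tau)+w(\sigma)=w(\tau')+w(\sigma').
\end{equation}

Take a frame $F$ that agrees with $F_u$ on $Y$ and in which $x$ is an end. If $d\geq0$, then $F_u$ will do. If $d<0$, delete a suitable edge of $F^*$. By (T2), we can join the other end of the path of $x$ to an end of a third plain component on which $F$ agrees with $F_0$. By (T3), for all but $O(1)$ isolated vertices $x'\in X$, we can join the other end of that component to $x'$. This gives a path from $x$ to $x'$. Add $\tau$ and $\sigma'$, and extend to a completion whose new tentacles avoid the interiors of $\tau'$ and $\sigma$. Replacing $\tau,\sigma'$ by $\tau',\sigma$ just reverses the path from $x$ to $x'$, so it gives another completion. Now~\eqref{eq:completion} yields~\eqref{eq:four}.

Whenever there is a tentacle from $u$ to $x$, fix one and denote its value under $w$ by $w_u(x)$. By (T3) and~\eqref{eq:four}, if $v$ is far from $u$, then $w_u+w_v$ is constant outside a bounded set. The same follows for any two vertices of $Y$, by choosing a vertex far from both. Fix $u_0\in Y$, and let $\varphi(u)$ be this constant for $w_u+w_{u_0}$. Then~\eqref{eq:four} becomes $w(\tau)+\varphi(u)=w(\sigma)+\varphi(v)$. By (T2), any two tentacles ending at $x$ can be compared in this way with the same $\sigma$. So $w(\tau)+\varphi(u)$ depends only on $x$, and we call it $\varphi(x)$.
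\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weights}]
Put $\tilde f(uv)=f(uv)+\varphi(u)+\varphi(v)$. Every edge between $Y$ and $X$ is a tentacle, so $\tilde f$ vanishes on such edges. Every frame $F$ has a completion by Lemma~\ref{lem:complete}, and in it each vertex $v$ is an end of $2-\deg_F(v)$ tentacles. By Lemma~\ref{lem:potential}, the quantity in~\eqref{eq:completion} equals $\tilde f(F)$. Thus $\tilde f$ is constant on frames. We show that it is constant on the edges inside $X$ and $Y$.

If $X$ is a barrier, all these edges lie in one clique. Any two of them lie on a Hamilton cycle of this clique, and deleting either one gives a frame. So they have the same value.

Now let $G$ have no barrier. If $d=0$, any edge in $X$ forms a frame with any edge in $Y$, and Lemma~\ref{lem:spare} gives the assertion. If $d\neq0$, deleting any edge of $F^*$ gives a frame. Hence $\tilde f$ has a constant value $\gamma$ on the edges of $F^*$, and every frame has value $|d|\gamma$. Let $e$ be another edge of the larger side. We can delete two edges of $F^*$ so that the vertices of $e$ become ends of different paths. Adding $e$ then gives a frame, so $\tilde f(e)=\gamma$. If $e$ lies in the smaller side, then $F^*+e$ is a frame, and again $\tilde f(e)=\gamma$.

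In every case there is a $\gamma\in\F$ with $\tilde f(uv)=\gamma\,(1+\mathbf 1_X(u)+\mathbf 1_X(v))$ for all edges $uv$. So $f$ is trivial, which is the desired contradiction.
\end{proof}

It remains to prove the two negative statements.

\begin{proof}[Proof of Theorem~\ref{th:char}]
One direction was deduced from Theorem~\ref{th:weights}. For the other, let $X$ be a barrier. Deleting $X$ from a Hamilton cycle leaves at most $|X|$ paths. So every Hamilton cycle uses no edge inside $X$, and uses exactly $|K|-1$ edges inside each component $K$ of $G-X$. If $X$ spans an edge, then a cycle through that edge is not in $\C_n(G)$.

Suppose that two components $K,K'$ contain an edge. By Lemma~\ref{lem:ear} with $c=0$, any two vertices of $X$ have distinct neighbours in the clique $K$, and likewise in $K'$. This gives a $6$-cycle with exactly one edge in $K$. As $n$ is odd, a member of $\C_n(G)$ of even size is a sum of an even number of Hamilton cycles, and so has an even number of edges in $K$. Hence the $6$-cycle is not in $\C_n(G)$.
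\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Join a triangle $T$ to a disjoint copy of $K_{n-3}$ by three disjoint edges. The resulting graph has connectivity $3$ and independence number $2$. Every Hamilton cycle uses exactly two of the joining edges, and hence exactly two edges of $T$. So every member of $\C_n(G)$ has an even number of edges in $T$, and $T\notin\C_n(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALW} B. Alspach, S. C. Locke, and D. Witte, The Hamilton spaces of Cayley graphs on abelian groups, \emph{Discrete Math.} 82 (1990), 113--126.

\bibitem{BJ} A. Bigalke and H. A. Jung, \"Uber Hamiltonsche Kreise und unabh\"angige Ecken in Graphen, \emph{Monatsh. Math.} 88 (1979), 195--210.

\bibitem{CNP} M. Christoph, R. Nenadov, and K. Petrova, The Hamilton space of pseudorandom graphs, arXiv:2402.01447.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} 2 (1972), 111--113.

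\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia, and B. Sudakov, Chv\'atal--Erd\H{o}s condition for pancyclicity, arXiv:2301.10190.

\bibitem{HK} D. Hefetz and M. Krivelevich, On graphs whose cycle space is spanned by their Hamilton cycles, arXiv preprint, June 2026.

\bibitem{Heinig} P. Heinig, On prisms, M\"obius ladders and the cycle space of dense graphs, \emph{European J. Combin.} 36 (2014), 503--530.

\bibitem{HY} X. Hou and Z. Yin, Dirac-type condition for Hamilton-generated graphs, preprint, 2025.

\bibitem{KS} P. Keevash and B. Sudakov, Pancyclicity of Hamiltonian and highly connected graphs, arXiv:0903.4567.

\bibitem{Kouider} M. Kouider, Cycles in graphs with prescribed stability number and connectivity, \emph{J. Combin. Theory Ser. B} 60 (1994), 315--318.

\bibitem{Letzter} S. Letzter, Pancyclicity of highly connected graphs, preprint, 2023.

\bibitem{LYZ} Z. Liu, C. Yang, and Q. Zeng, Pancyclicity of graphs containing a triangle under the Chv\'atal--Erd\H{o}s condition, arXiv:2612.09849.

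\bibitem{Mont} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{OWW} S. O, D. B. West, and H. Wu, Longest cycles in $k$-connected graphs with given independence number, \emph{J. Combin. Theory Ser. B} 101 (2011), 480--485.

\bibitem{PTT} I. Penev, S. Thomass\'e, and N. Trotignon, Isolating highly connected induced subgraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 592--619; arXiv:1406.1671.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

\end{thebibliography}
\end{document}
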